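\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title{A Short Proof of Well-posedness of Wasserstein Gradient Flows under Restricted $\lambda$-Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kamalinejad showed that a Wasserstein gradient flow exists and is unique for a short time if the energy is $\lambda$-convex only between nearby measures of a sub-level set. We give a short direct proof. The steepest descent condition is rewritten as a family of scalar inequalities, which pass to the limit in the minimizing movement scheme without any convergence of vector fields. We also verify the convexity hypothesis for the thin-film energy and its higher order analogues by a single computation in mass coordinates.

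\medskip\noindent{\bf Keywords:} Wasserstein gradient flows; restricted $\lambda$-convexity; minimizing movement; subdifferential; thin-film equation.
\end{abstract}

AMS subject classification: 49Q22, 35A15, 35K30, 35K65.

\section{Introduction}

Fourth order equations such as the thin-film equation are formally Wasserstein gradient flows of energies that are not displacement convex. A theorem of Kamalinejad \cite{K} brings their positive periodic solutions within reach of the convex theory. We first describe the known arguments and then explain how the proof can be shortened. General references are \cite{AGS} and \cite{Villani}.

\subsection{Historical background}

Jordan, Kinderlehrer and Otto \cite{JKO} solved the Fokker--Planck equation by minimizing movements in the Wasserstein metric. They identified the limit by testing the discrete increments against smooth functions. Ambrosio, Gigli and Savar\'e \cite{AGS} developed a general theory, in which McCann's displacement convexity \cite{McCann97} gives uniqueness.

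There are two main ways to identify the limit for an abstract convex energy. The first takes a weak limit of the discrete velocity fields and shows that the subdifferential is closed under this convergence \cite[Chapters 10 and 11]{AGS}. The second derives an evolution variational inequality. It needs either convexity along generalized geodesics \cite[Chapters 4 and 9]{AGS} or an estimate on how much the discrete curve turns between consecutive steps. The latter method is due to Savar\'e \cite{Savare} and was extended in \cite{LM,Laschos}. It applies in much more general spaces and gives error estimates. These works assume convexity on the whole domain of the energy.

Kamalinejad \cite[Theorem 2.4]{K} assumes convexity only between measures that are close to the initial datum and have bounded energy. His proof takes the first way. It quotes \cite[Theorem 11.1.6]{AGS} for the limit curve, the weak convergence of the velocities and the continuity equation. A further lemma \cite[Lemma 2.3]{K} then passes to the limit in the product of a velocity and an optimal map, both defined over varying measures.

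\subsection{Summary of the results and outline of the paper}

Our proof rests on one observation. The condition $\xi\in\partial E(\rho)$ is equivalent to the inequalities
\begin{equation}\label{eq:idea}
\int \xi\cdot\nabla\varphi\,d\rho\ \le\ E(\nu)-E(\rho)-\frac\lambda2W_2^2(\rho,\nu)+g\,\big\|T_\rho^\nu-\Id-\nabla\varphi\big\|_{L^2(\rho)}
\end{equation}
for all test functions $\varphi$ and all admissible $\nu$, where $g$ is any bound for the norm of $\xi$. Along the scheme, the left side is essentially a difference quotient of $-\int\varphi\,d\rho$, and $g$ is the speed. The right side is upper semicontinuous in $\rho$ and affine in $g$. So \eqref{eq:idea} passes to the limit as soon as the measures converge and the scalar speeds converge weakly.

\begin{itemize}
\item In Section 2 we prove the existence and uniqueness theorem (Theorem \ref{thm:main}) on $\R^m$ and on the torus, with an explicit existence time. We quote four basic facts about optimal transport and no result about gradient flows. Neither weak limits of vector fields, metric slopes, nor comparisons between consecutive steps are needed.
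\item In Section 3 we reprove the restricted $\lambda$-convexity of the Dirichlet energy \cite[Theorem 3.6]{K}, with an explicit $\lambda$ and no smoothing.
\item In Section 4 we treat the energies of \cite[Theorems 4.1--4.3]{K} together.
\end{itemize}

One point in the statement needs care. The uniqueness proof in \cite{K} takes for granted that trajectories dissipate energy. This does not follow from the differential inclusion, and without some such condition uniqueness is false; an example follows Theorem \ref{thm:main}. We prove uniqueness among all trajectories that remain in the given sub-level set, which includes all dissipating ones.

Several ingredients are borrowed. The testing of increments is from \cite{JKO}. The a priori estimates, the equivalence (a)$\Leftrightarrow$(b) in Lemma \ref{lem:sub} and the Gronwall argument follow \cite{AGS}, as localized in \cite{K}. Stability of optimal plans is also the key compactness tool in \cite{K}, and the strategy of Section 3, which absorbs the bad term by interpolation, comes from there too. Mass coordinates are standard for these energies; see \cite{CMW}. Our contribution is the use of the scalar form \eqref{eq:idea} and the shorter argument that results.

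\section{Well-posedness of the gradient flow}

Throughout this section $\Omega$ is $\R^m$ or $\R^m/\Z^m$. We write $\cP_2$ for the probability measures on $\Omega$ with finite second moment, $\cP_2^a$ for the absolutely continuous ones, and $W$ for the quadratic Wasserstein distance. The inner product and norm of vector fields in $L^2(\rho)$ are $\langle\cdot,\cdot\rangle_\rho$ and $\|\cdot\|_\rho$.

\subsection{Geometry of the Wasserstein space}

Fix a countable set $\cD\subset C_c^\infty(\Omega)$ whose gradients are uniformly dense among the gradients of all test functions. A curve belongs to $AC^2([0,T];\cP_2)$ if $W(\mu_a,\mu_b)\le\int_a^b g\,dt$ for some $g\in L^2(0,T)$ and all $a<b$. A {\bf velocity field} of the curve is a Borel field $V_t$ such that $\|V_t\|_{\mu_t}$ is locally integrable and $\partial_t\mu_t+\nabla\cdot(\mu_tV_t)=0$ in distributions. In that case, for almost every $t$,
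\begin{equation}\label{eq:CE}
\frac{d}{dt}\int\varphi\,d\mu_t=\langle V_t,\nabla\varphi\rangle_{\mu_t}\qquad\text{for all }\varphi\in\cD .
\end{equation}

We use the following standard facts, in which $\rho\in\cP_2^a$ and $\nu\in\cP_2$.

\begin{enumerate}
\item[(T1)] The optimal plan from $\rho$ to $\nu$ is unique and is induced by a map $\Id+w_\rho^\nu$ with $\|w_\rho^\nu\|_\rho=W(\rho,\nu)$. The geodesic from $\rho$ to $\nu$ is $\rho_s=(\Id+sw_\rho^\nu)_\#\rho$, and $w_\rho^{\rho_s}=sw_\rho^\nu$. If $\nu\in\cP_2^a$, then $w_\nu^\rho\circ(\Id+w_\rho^\nu)=-w_\rho^\nu$. On the torus, $w_\rho^\nu(x)$ is the shortest vector from $x$ to its image, and this vector is unique for $\rho$-a.e.\ $x$. See \cite[Sections 6.2 and 7.2]{AGS} and \cite{McCann01}.
\item[(T2)] The field $w_\rho^\nu$ lies in the $L^2(\rho)$-closure of $\{\nabla\varphi:\varphi\in\cD\}$ \cite[Section 8.5]{AGS}. On the torus it is the gradient of a Lipschitz function \cite{McCann01}, which can be mollified.
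\item[(T3)] If $\rho_k\to\rho$ in $W$, then the optimal plans from $\rho_k$ to $\nu$ converge narrowly to the optimal plan from $\rho$ to $\nu$ \cite[Theorem 5.20]{Villani}.
\item[(T4)] Every $AC^2$ curve has a velocity field with $\|V_t\|_{\mu_t}\in L^2(0,T)$. See \cite[Theorem 8.3.1]{AGS} and, for the torus, \cite[Section 2]{Erbar}.
\end{enumerate}

The definition of $W$ and Taylor's formula give, for $f_1,f_2\in L^2(\rho)$ and $\varphi\in\cD$,
\begin{gather}
W\big((\Id+f_1)_\#\rho,(\Id+f_2)_\#\rho\big)\le\|f_1-f_2\|_\rho,\label{eq:coupling}\\
\Big|\int\varphi\,d(\nu-\rho)-\langle w_\rho^\nu,\nabla\varphi\rangle_\rho\Big|\le C_\varphi W^2(\rho,\nu).\label{eq:taylor}
\end{gather}

For fixed $\nu$ and $\varphi$, the approximation error
\[
e_{\nu,\varphi}(\rho):=\|w_\rho^\nu-\nabla\varphi\|_\rho
\]
is {\bf continuous} on $\cP_2^a$. Indeed, its square is $W^2(\rho,\nu)+\|\nabla\varphi\|_\rho^2-2\langle w_\rho^\nu,\nabla\varphi\rangle_\rho$. The last inner product is the integral of $(y-x)\cdot\nabla\varphi(x)$ against the optimal plan, so (T3) applies. On $\R^m$ this integrand is continuous with linear growth, and the plans have bounded second moments. On the torus it is bounded, and continuous almost everywhere for the limit plan.

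The next lemma is well known \cite[Section 8.4]{AGS}. It is needed only for uniqueness, and we include a proof.

\begin{lemma}[Derivative of the distance]\label{lem:der}
Let $\mu_t,\nu_t\in AC^2([0,T];\cP_2^a)$ have velocity fields $V_t,\tilde V_t$. Then, for almost every $t$,
\[
\frac12\frac{d}{dt}W^2(\mu_t,\nu_t)\le-\langle V_t,w_{\mu_t}^{\nu_t}\rangle_{\mu_t}-\langle\tilde V_t,w_{\nu_t}^{\mu_t}\rangle_{\nu_t}.
\]
\end{lemma}

\begin{proof}
Put $p_h=w_{\mu_t}^{\mu_{t+h}}$, $q_h=w_{\nu_t}^{\nu_{t+h}}$ and $w=w_{\mu_t}^{\nu_t}$. For almost every $t$, the derivative on the left exists, $p_h$ and $q_h$ have norms $O(h)$, and \eqref{eq:CE} holds for both curves. By \eqref{eq:coupling} and (T1),
\begin{align*}
W^2(\mu_{t+h},\nu_{t+h})&\le\|w+q_h\circ(\Id+w)-p_h\|_{\mu_t}^2\\
&=W^2(\mu_t,\nu_t)-2\langle p_h,w\rangle_{\mu_t}-2\langle q_h,w_{\nu_t}^{\mu_t}\rangle_{\nu_t}+O(h^2).
\end{align*}
By \eqref{eq:CE} and \eqref{eq:taylor}, $\langle p_h/h,\nabla\varphi\rangle_{\mu_t}\to\langle V_t,\nabla\varphi\rangle_{\mu_t}$ as $h\downarrow0$, for every $\varphi\in\cD$. Since $p_h/h$ is bounded, (T2) allows us to replace $\nabla\varphi$ by $w$. The term with $q_h$ is treated in the same way.
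\end{proof}

\subsection{Wasserstein gradient flows}

Let $E:\cP_2\to[0,\infty]$ have domain $D(E)=\{E<\infty\}\subseteq\cP_2^a$. For $\rho\in D(E)$, the {\bf subdifferential} $\partial E(\rho)$ is the set of $\xi\in L^2(\rho)$ such that
\[
E(\nu)-E(\rho)\ge\langle\xi,w_\rho^\nu\rangle_\rho-o\big(W(\rho,\nu)\big)\qquad\text{as }\nu\to\rho .
\]
A {\bf trajectory} of the gradient flow is a curve $\mu_t\in AC^2([0,T];\cP_2^a)$ that has a velocity field with $-V_t\in\partial E(\mu_t)$ for almost every $t$.

The energy is {\bf $\lambda$-convex} along the geodesic $\rho_s$ from $\rho$ to $\nu$ if
\begin{equation}\label{eq:convex}
E(\rho_s)\le(1-s)E(\rho)+sE(\nu)-\frac\lambda2s(1-s)W^2(\rho,\nu),\qquad 0\le s\le1 .
\end{equation}

\subsection{Restricted $\lambda$-convexity and local well-posedness}

\begin{definition}[Restricted $\lambda$-convexity \cite{K}]\label{def}
Let $E(\mu)<c<\infty$. The energy is restricted $\lambda$-convex at $\mu$ if, for some $\delta>0$, inequality \eqref{eq:convex} holds whenever $\rho$ and $\nu$ belong to
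\[
U:=\{\sigma\in\cP_2:\ W(\mu,\sigma)<\delta,\ E(\sigma)<c\}.
\]
\end{definition}

The geodesic itself is allowed to leave $U$. For $\rho,\nu\in U$ we abbreviate
\[
G_\nu(\rho):=E(\nu)-E(\rho)-\frac\lambda2W^2(\rho,\nu).
\]

\begin{lemma}[Scalar form of the subdifferential]\label{lem:sub}
In the setting of Definition \ref{def}, let $\rho\in U$ and $\xi\in L^2(\rho)$. The following are equivalent.
\begin{enumerate}
\item[\rm(a)] $\xi\in\partial E(\rho)$.
\item[\rm(b)] $\langle\xi,w_\rho^\nu\rangle_\rho\le G_\nu(\rho)$ for all $\nu\in U$.
\item[\rm(c)] There is $g\in\R$ such that $\langle\xi,\nabla\varphi\rangle_\rho\le G_\nu(\rho)+g\,e_{\nu,\varphi}(\rho)$ for all $\nu\in U$ and $\varphi\in\cD$.
\end{enumerate}
When they hold, one can take $g=\|\xi\|_\rho$.
\end{lemma}

\begin{proof}
Assume (a). Along the geodesic from $\rho$ to $\nu\in U$, \eqref{eq:convex} gives
\[
s\langle\xi,w_\rho^\nu\rangle_\rho-o(s)\le E(\rho_s)-E(\rho)\le sG_\nu(\rho)+O(s^2),
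\]
and (b) follows. Conversely, assume (b) and let $\nu$ be close to $\rho$. If $E(\nu)<c$, then $\nu\in U$ and (b) gives the inequality required in (a). Otherwise $E(\nu)-E(\rho)\ge c-E(\rho)>0$, while $\langle\xi,w_\rho^\nu\rangle_\rho\to0$ as $\nu\to\rho$. So (a) holds.

By Cauchy--Schwarz, (b) implies (c) with $g=\|\xi\|_\rho$. To get (b) from (c), let $\nabla\varphi\to w_\rho^\nu$, using (T2).
\end{proof}

\begin{theorem}[Existence and uniqueness]\label{thm:main}
Let $E:\cP_2\to[0,\infty]$ be lower semicontinuous, with locally compact sub-level sets and $D(E)\subseteq\cP_2^a$. Suppose that $E(\mu)<c<\infty$ and that $E$ is restricted $\lambda$-convex at $\mu$. Then there are $\hat t>0$ and a trajectory $\mu_t\in AC^2([0,\hat t];\cP_2^a)$ with $\mu_0=\mu$ and $E(\mu_t)\le E(\mu)$. Any trajectory $\nu_t$ with $\nu_0=\mu$ and $E(\nu_t)<c$ for almost every $t$ coincides with $\mu_t$ on their common interval.
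\end{theorem}

\begin{proof}
By local compactness and lower semicontinuity, there is $r\in(0,\delta)$ such that
\[
K:=\{\sigma:\ W(\mu,\sigma)\le r,\ E(\sigma)\le E(\mu)\}\subseteq U
\]
is compact. For any such $r$ we prove the theorem with $\hat t=r^2/(2c)$.

\medskip\noindent{\it Step 1: the scheme.}
Let $\tau=2^{-k}\hat t$ and $\rho_0=\mu$. For $1\le n\le2^k$, let $\rho_n$ minimize
\[
F_n(\sigma)=E(\sigma)+\frac1{2\tau}W^2(\rho_{n-1},\sigma)
\]
over $\cP_2$, and put $d_n=W(\rho_{n-1},\rho_n)$. The minimizers exist by induction. Suppose that $F_n(\sigma)\le F_n(\rho_{n-1})$. Adding the inequalities $F_j(\rho_j)\le F_j(\rho_{j-1})$ for $j<n$, we obtain
\[
E(\sigma)+\frac1{2\tau}\big(d_1^2+\dots+d_{n-1}^2+W^2(\rho_{n-1},\sigma)\big)\le E(\mu).
\]
By Cauchy--Schwarz, $W^2(\mu,\sigma)\le2n\tau c\le r^2$, so $\sigma\in K$. Hence the lower semicontinuous function $F_n$ attains its minimum, and
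\begin{equation}\label{eq:apriori}
\rho_n\in K,\qquad\sum_nd_n^2\le2c\tau .
\end{equation}
Let $\xi_n=w_{\rho_n}^{\rho_{n-1}}/\tau$, a field of norm $d_n/\tau$. For any $\nu$, minimality and \eqref{eq:coupling} give
\[
E(\nu)-E(\rho_n)\ge\frac{\|\tau\xi_n\|_{\rho_n}^2-\|\tau\xi_n-w_{\rho_n}^\nu\|_{\rho_n}^2}{2\tau}
=\langle\xi_n,w_{\rho_n}^\nu\rangle_{\rho_n}-\frac{W^2(\rho_n,\nu)}{2\tau}.
\]
Thus $\xi_n\in\partial E(\rho_n)$.

\medskip\noindent{\it Step 2: the limit curve.}
Set $\mu_0^\tau=\mu$, and for $(n-1)\tau<t\le n\tau$ set $\mu^\tau_t=\rho_n$ and $g^\tau(t)=d_n/\tau$. By \eqref{eq:apriori}, $\int_0^{\hat t}(g^\tau)^2dt\le2c$ and $W^2(\mu_a^\tau,\mu_b^\tau)\le2c(|b-a|+\tau)$. Pass to a subsequence along which $g^\tau\rightharpoonup g$ in $L^2$ and $\mu_t^\tau$ converges in $K$ at all dyadic multiples of $\hat t$. The second bound shows that $\mu^\tau_t$ then converges at every $t$, to a continuous curve $\mu_t$ in $K$.

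For grid points $a<b$ we have $W(\mu_a^\tau,\mu_b^\tau)\le\int_a^bg^\tau dt$. Therefore $W(\mu_a,\mu_b)\le\int_a^bg\,dt$ for dyadic times, and by continuity for all $a<b$. So $\mu_t$ is an $AC^2$ curve, and it has a velocity field $V_t$ by (T4).

\medskip\noindent{\it Step 3: steepest descent.}
Fix $\nu\in U$ and $\varphi\in\cD$, and write $G=G_\nu$, $e=e_{\nu,\varphi}$. Both functions are bounded on $K$; $G$ is upper semicontinuous and $e$ is continuous. By \eqref{eq:taylor} and Lemma \ref{lem:sub},
\[
\int\varphi\,d(\rho_{n-1}-\rho_n)\le\tau\langle\xi_n,\nabla\varphi\rangle_{\rho_n}+C_\varphi d_n^2\le\tau G(\rho_n)+d_n\,e(\rho_n)+C_\varphi d_n^2 .
\]
Summing between grid points $a<b$ and using \eqref{eq:apriori}, we get
\[
\int\varphi\,d(\mu_a^\tau-\mu_b^\tau)\le\int_a^b\big[G(\mu_t^\tau)+g^\tau(t)\,e(\mu_t^\tau)\big]dt+2cC_\varphi\tau .
\]
Let $\tau\to0$. Fatou's lemma applies to the term with $G$. In the product, $g^\tau$ converges weakly in $L^2$ and $e(\mu_t^\tau)$ converges strongly, by dominated convergence. Hence
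\begin{equation}\label{eq:limit}
\int\varphi\,d(\mu_a-\mu_b)\le\int_a^b\big[G(\mu_t)+g(t)\,e(\mu_t)\big]dt
\end{equation}
for dyadic times, and by continuity for all $a<b$.

Now let $t$ be a Lebesgue point of $g$ at which $V_t\in L^2(\mu_t)$ and \eqref{eq:CE} holds. Almost every $t$ has these properties, and they do not depend on the choice of $\nu$ and $\varphi$. Take $[a,b]=[t,t+h]$ in \eqref{eq:limit}, divide by $h$, and let $h\downarrow0$. Since $G$ is upper semicontinuous and $e$ is continuous,
\[
\langle-V_t,\nabla\varphi\rangle_{\mu_t}\le G_\nu(\mu_t)+g(t)\,e_{\nu,\varphi}(\mu_t).
\]
This is condition (c) of Lemma \ref{lem:sub}, so $-V_t\in\partial E(\mu_t)$.

\medskip\noindent{\it Step 4: uniqueness.}
Until $W(\mu,\nu_t)$ first reaches $\delta$, both curves lie in $U$ for almost every $t$. Lemma \ref{lem:der} and Lemma \ref{lem:sub}(b) then give
\[
\frac12\frac d{dt}W^2(\mu_t,\nu_t)\le G_{\nu_t}(\mu_t)+G_{\mu_t}(\nu_t)=-\lambda W^2(\mu_t,\nu_t).
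\]
By Gronwall's lemma, $\nu_t=\mu_t$ up to that time. Since $W(\mu,\mu_t)\le r<\delta$, the value $\delta$ is never reached.
\end{proof}

\noindent{\bf The energy condition on $\nu_t$ is necessary.}
Let $\sigma_x$ be the uniform measure on $[x,x+1]\subset\R$. Put $E(\sigma_0)=0$, $E(\sigma_x)=3-x$ for $0<x\le1$, and $E=\infty$ elsewhere. With $\mu=\sigma_0$ and $c=1$ we have $U=\{\sigma_0\}$, and all hypotheses of Theorem \ref{thm:main} hold. The constant curve is a trajectory, because $\sigma_0$ minimizes $E$. The curve $t\mapsto\sigma_t$ is another one: its velocity is $1$, and $-1\in\partial E(\sigma_t)$ for $t>0$. Its energy jumps upward at $t=0$.

\section{Wasserstein gradient flow of the Dirichlet energy}

We now take $\Omega=S^1=\R/\Z$ and identify measures with their densities. Let $E(u)=\frac12\int_{S^1}u_x^2\,dx$ for $u\in H^1(S^1)$, and $E=\infty$ on all other measures. Norms without a subscript are those of $L^2(0,1)$.

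\subsection{Mass coordinates on $S^1$}

Let $u$ be a positive continuous density, extended periodically to $\R$. A {\bf mass coordinate} of $u$ is the inverse $X:\R\to\R$ of any primitive of $u$. It satisfies $X(z+1)=X(z)+1$ and pushes Lebesgue measure to $u\,dx$. The periodic function $y=X'$ satisfies $u\circ X=1/y$. Hence $u\in H^1$ if and only if $y\in H^1$, and in that case $u_x\circ X=-y'/y^3$. Changing variables,
\begin{equation}\label{eq:lagr}
E(u)=\frac12\int_0^1\frac{(y')^2}{y^5}\,dz .
\end{equation}

Let $u_0,u_1$ be two such densities. The optimal map $\Id+w_{u_0}^{u_1}$, viewed on $\R$, is nondecreasing and pushes $u_0\,dx$ to $u_1\,dx$ \cite{CE}. So if $X_0$ is a mass coordinate of $u_0$ and $h=w_{u_0}^{u_1}\circ X_0$, then $X_0+h$ is a mass coordinate of $u_1$. By (T1), the geodesic $u_s$ has mass coordinate $X_0+sh$. Thus $h$ is periodic and
\begin{equation}\label{eq:linear}
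y_s=y_0+sh'=(1-s)y_0+sy_1,\qquad W(u_0,u_1)=\|h\| .
\end{equation}
In particular, every convex constraint on $y$ is preserved along geodesics.

\subsection{Restricted $\lambda$-convexity of the Dirichlet energy}

\begin{lemma}[Sub-level sets]\label{lem:compact}
Each set $\{E\le c\}$ is compact for $W$, and on this set $W$-convergence is the same as uniform convergence. In particular, $E$ is lower semicontinuous.
\end{lemma}

\begin{proof}
A continuous probability density takes the value $1$, so the set is bounded in $H^1$. By Arzel\`a--Ascoli and weak lower semicontinuity of $\|u_x\|$, it is compact in $C(S^1)$. Its inclusion into $\cP_2$ is continuous and injective, hence a homeomorphism onto a compact set.
\end{proof}

\begin{theorem}[Convexity near positive densities]\label{thm:dirichlet}
Let $E(u)<c$ and $u>\kappa>0$. Then $E$ is restricted $\lambda$-convex at $u$ with $\lambda=-2\beta^4/\alpha^3$, where
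\[
\alpha=\kappa^5/2,\qquad\beta=70\,c\,M^7\kappa^{-5},\qquad M=1+\sqrt{2c}.
\]
\end{theorem}

\begin{proof}
By Lemma \ref{lem:compact}, we can choose $\delta$ so that all densities in $U$ exceed $\kappa$. Let $u_0,u_1\in U$. Each takes the value $1$, so each is at most $M$. By \eqref{eq:lagr}, the convex constraints
\[
1/M\le y\le1/\kappa,\qquad\|y'\|^2\le2c\kappa^{-5}
\]
hold for $y_0$ and $y_1$, and therefore for every $y_s$. They justify differentiating \eqref{eq:lagr} twice under the integral. Using \eqref{eq:linear} and $10|pq|\le\frac12p^2+50q^2$, we find
\begin{align*}
\frac{d^2}{ds^2}E(u_s)&=\int_0^1\Big[\frac{(h'')^2}{y_s^5}-10\,\frac{y_s'h'h''}{y_s^6}+15\,\frac{(y_s'h')^2}{y_s^7}\Big]dz\\
&\ge\int_0^1\Big[\frac{(h'')^2}{2y_s^5}-35\,\frac{(y_s'h')^2}{y_s^7}\Big]dz\ \ge\ \alpha\|h''\|^2-\beta\|h'\|_\infty^2 .
\end{align*}
Since $h$ is periodic, $h'$ has a zero and $\|h'\|^2\le\|h\|\,\|h''\|$. Together with Young's inequality, this gives
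\[
\beta\|h'\|_\infty^2\le2\beta\|h'\|\,\|h''\|\le2\beta\|h\|^{1/2}\|h''\|^{3/2}\le\alpha\|h''\|^2+\frac{2\beta^4}{\alpha^3}\|h\|^2 .
\]
Thus $\frac{d^2}{ds^2}E(u_s)\ge\lambda W^2(u_0,u_1)$, which implies \eqref{eq:convex}.
\end{proof}

Theorem \ref{thm:main} now applies to the gradient flow formulation of the thin-film equation $\partial_tu=-\partial_x(u\,\partial_x^3u)$.

\begin{corollary}
From every positive probability density in $H^1(S^1)$, the gradient flow of the Dirichlet energy exists and remains positive for a short time. It is unique in the sense of Theorem \ref{thm:main}.
\end{corollary}

\section{Other classes of equations}

Let $k\ge1$, and let $\Phi(u)=u^a$ with $a>0$, or $\Phi(u)=\log u$. Define
\[
E(u)=\int_{S^1}|\partial_x^k\Phi(u)|^2dx\quad\text{if }\Phi(u)\in H^k(S^1),\qquad E=\infty\quad\text{otherwise}.
\]
The choice $\Phi(u)=u$ gives the higher order thin-film equations. The choice $k=1$, $\Phi(u)=\sqrt u$ gives the quantum drift diffusion equation.

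\begin{theorem}[Higher order energies]
The energy $E$ satisfies the hypotheses of Theorem \ref{thm:main} at every positive density with $E(u)<c$, for some $\lambda$ depending only on $k$, $\Phi$, $c$ and a positive lower bound for $u$. If $\Phi=\log$, the flow exists for all time.
\end{theorem}

\begin{proof}
On $\{E\le c\}$, the function $\Phi(u)$ takes the value $\Phi(1)$ and is therefore bounded in $H^k$. The inverse of $\Phi$ is continuous on the range of $\Phi$, which is closed. So Lemma \ref{lem:compact} holds with the same proof. As before, it suffices to prove \eqref{eq:convex} between densities with $E<c$ that exceed a fixed $\kappa>0$.

Such densities are bounded in $H^k$. Since $\partial_z=u^{-1}\partial_x$, their functions $y$ satisfy convex constraints $1/M\le y\le1/\kappa$ and $\|y\|_{H^k}\le L$. These hold along the geodesic and also bound $y_s$ in $C^{k-1}$. From $\partial_x=y^{-1}\partial_z$ and $dx=y\,dz$ we get $E(u_s)=\|R_s\|^2$, where
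\[
R_s=A(y_s)\,y_s^{(k)}+B\big(y_s,\dots,y_s^{(k-1)}\big),\qquad A(y)=-y^{-k-3/2}\,\Phi'(1/y),
\]
and $B$ is smooth for $y>0$. On the range in question, $|A|\ge\alpha$ for some $\alpha>0$. Put $P=\|h^{(k+1)}\|$ and $Q=\|h'\|_{C^{k-1}}$. By \eqref{eq:linear} and the chain rule,
\[
\|R_s\|\le C,\qquad\|\partial_sR_s\|\ge\alpha P-CQ,\qquad\|\partial_s^2R_s\|\le CQ(P+Q).
\]
Consequently,
\[
\frac{d^2}{ds^2}E(u_s)\ge2\|\partial_sR_s\|^2-2\|R_s\|\,\|\partial_s^2R_s\|\ge\frac{\alpha^2}2P^2-C'Q^2 .
\]
The embedding of $H^{k+1}(S^1)$ in $C^k(S^1)$ is compact, so $Q\le\varepsilon P+C_\varepsilon\|h\|$ for every $\varepsilon>0$. A small $\varepsilon$ gives $\frac{d^2}{ds^2}E(u_s)\ge\lambda\|h\|^2=\lambda W^2(u_0,u_1)$.

If $\Phi=\log$, all densities with $E<c$ share a positive lower bound. Then $\delta$ and $r$ can be arbitrarily large, and so can $\hat t=r^2/(2c)$. By uniqueness, the resulting trajectories extend one another.
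\end{proof}

\begin{thebibliography}{99}

\bibitem{AGS}
L.~Ambrosio, N.~Gigli, and G.~Savar\'e.
\newblock {\em Gradient flows in metric spaces and in the space of probability measures}.
\newblock Birkh\"auser, Basel, second edition, 2008.

\bibitem{CMW}
J.~A. Carrillo, D.~Matthes, and M.-T. Wolfram.
\newblock Lagrangian schemes for Wasserstein gradient flows.
\newblock arXiv:2003.03803, 2020.

\bibitem{CE}
D.~Cordero-Erausquin.
\newblock Sur le transport de mesures p\'eriodiques.
\newblock {\em C. R. Acad. Sci. Paris S\'er. I Math.}, 329:199--202, 1999.

\bibitem{Erbar}
M.~Erbar.
\newblock The heat equation on manifolds as a gradient flow in the Wasserstein space.
\newblock {\em Ann. Inst. H. Poincar\'e Probab. Statist.}, 46(1):1--23, 2010.

\bibitem{JKO}
R.~Jordan, D.~Kinderlehrer, and F.~Otto.
\newblock The variational formulation of the Fokker--Planck equation.
\newblock {\em SIAM J. Math. Anal.}, 29(1):1--17, 1998.

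\bibitem{K}
E.~Kamalinejad.
\newblock Well-posedness of Wasserstein gradient flow solutions of higher order evolution equations.
\newblock arXiv:1112.4407, 2011.

\bibitem{Laschos}
V.~Laschos.
\newblock Splitting the squared distance: EVI gradient flows beyond one-sided curvature.
\newblock arXiv:2612.09936, 2026.

\bibitem{LM}
V.~Laschos and A.~Mielke.
\newblock Evolutionary variational inequalities on the Hellinger--Kantorovich and spherical Hellinger--Kantorovich spaces.
\newblock arXiv:2207.09815, 2022.

\bibitem{McCann97}
R.~J. McCann.
\newblock A convexity principle for interacting gases.
\newblock {\em Adv. Math.}, 128(1):153--179, 1997.

\bibitem{McCann01}
R.~J. McCann.
\newblock Polar factorization of maps on Riemannian manifolds.
\newblock {\em Geom. Funct. Anal.}, 11(3):589--608, 2001.

\bibitem{Savare}
G.~Savar\'e.
\newblock Gradient flows and diffusion semigroups in metric spaces under lower curvature bounds.
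\newblock {\em C. R. Math. Acad. Sci. Paris}, 345(3):151--154, 2007.

\bibitem{Villani}
C.~Villani.
\newblock {\em Optimal transport, old and new}.
\newblock Springer, Berlin, 2009.

\end{thebibliography}

\end{document}
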